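# The Entropy Limit of Space-Filling Designs for Computer Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Space-filling designs are used in computer experiments because they are expected to be more informative than random runs. We determine how much they can gain in entropy under a Gaussian process model with a product correlation of finite smoothness. With two or more factors, the gain per run tends to zero. We find the exact asymptotic value of the $n$th root of the correlation determinant of a random design, and prove that no design satisfying a weak non-clustering condition exceeds it. This covers Sobol' and Halton points, random Latin hypercubes and maximum projection designs. Without any condition, a design that beats random sampling at one value of the correlation parameters loses by a power of $n$ at another. We also obtain a sharp lower bound on the prediction error of the efficient non-clustered designs, and their limiting distribution when noise factors are present.

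## 1 INTRODUCTION

An expensive simulator can be run only a limited number of times, so its inputs must be chosen with care. The usual practice is to spread the runs evenly and then fit a Gaussian process whose correlation is a product over the factors (Sacks et al. 1989). Robustness experiments are a typical case. Joseph, Gu, Ba and Myers (2017) noted that model-based optimal designs are hard to compute and depend on unknown correlation parameters. They therefore constructed space-filling designs with good projections, and used heuristic asymptotics to distribute the noise levels. A basic question lies behind all such constructions (Pronzato and Müller 2012): how much better is a carefully arranged design than a random one?

The available answers mostly concern rates. For product correlations, the optimal order of the prediction error is classical (Ritter 2000), and independent points attain the optimal order in the corresponding randomized approximation problem (Krieg 2019). The comparison thus rests on constants, about which little is known. Krieg, Novak and Sonnleitner (2022) ask for such constants and discuss a Lipschitz example in which random sampling needs about 1.5 times as many runs as an optimal design.

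We study the constant for the entropy criterion (Shewry and Wynn 1987; Currin et al. 1991). This criterion supplies the statistical justification of maximin designs (Johnson et al. 1990) and of maximum projection designs (Joseph, Gul and Ba 2015). Exact results exist for special families of designs under the exponential correlation (Baran et al. 2014). For general designs there are spectral upper bounds on the log determinant (Seeger et al. 2008; Srinivas et al. 2010; Janz et al. 2026). Even with its best constant, the usual bound of this kind leaves room for a gain of a factor $e$ per run over random sampling. With one input factor, a gain is indeed available.

In this article we show that the gain disappears once there are two factors. The main tool is a new determinant inequality, Lemma 3, which removes the factor $e$. Its proof replaces one summand at a time, as in Lindeberg's method. We apply it to a decomposition by rectangle shapes, an idea that goes back to Roth (1954). For the matching lower bound we use the average determinant, which is familiar from determinantal sampling (Pratola et al. 2018; Belhadji et al. 2020).

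Section 2 sets up the criterion. Section 3 gives the main result and its consequences for unknown parameters and for prediction. Section 4 treats noise factors, Section 5 gives examples, and Section 6 states what remains open. The proofs are in the Appendices.

## 2 MAXIMUM ENTROPY DESIGNS

Let $x\in[0,1]^d$ collect the control and noise factors. The response is a Gaussian process with known mean, unit variance and correlation $R(u)=\prod_{j=1}^dR_j(u_j)$. We assume that

$$R_j(u)=\frac1{2\pi}\int e^{iu\omega}S_j(\omega)\,d\omega,\qquad S_j(\omega)\sim c_j|\omega|^{-\alpha}\quad(|\omega|\to\infty),\tag{1}$$

where $\alpha>1$, $c_j>0$, and each $S_j$ is even, continuous and positive. Matérn correlations of smoothness $\nu$ satisfy (1) with $\alpha=2\nu+1$. The correlations $\exp(-\theta|u|^r)$, $0<r<2$, satisfy it with $\alpha=r+1$. The Gaussian correlation is not covered.

For a design $D=\{x_1,\dots,x_n\}$, let $R_D$ be the correlation matrix and $MSE(x;D)$ the kriging variance at $x$. A maximum entropy design maximizes

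$$\det R_D=\prod_{i=1}^nMSE(x_i;\{x_1,\dots,x_{i-1}\}).\tag{2}$$

Thus $(\det R_D)^{1/n}$ is the geometric mean of the variances of the runs given their predecessors. Let $U_n$ consist of $n$ independent uniform points. We define the efficiency of $D$ relative to random sampling by

$$\mathrm{Eff}(D)=\exp\{(\log\det R_D-E\log\det R_{U_n})/n\}.$$

All our results are expressed through

$$v_n=\frac{c_1\cdots c_d}{\{\pi^{d-1}(d-1)!\,\alpha\sin(\pi/\alpha)\}^{\alpha}}\;\frac{(\log n)^{\alpha(d-1)}}{n^{\alpha-1}}.\tag{3}$$

If $\lambda_k$ are the eigenvalues of $R$ on the cube, then $\kappa=v_n/n$ asymptotically solves $\sum_k\lambda_k/(\lambda_k+\kappa)=n$. This equation also appears in approximations to learning curves (Sollich 1999).

## 3 SPACE-FILLING DESIGNS

### 3.1 The Entropy Limit

Consider $n$-run designs $D_n$, where $n\to\infty$ through any set of integers. We call the sequence *unclustered* if there is an $M$ with the following property:

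> For every $\gamma>0$, one can delete $o(n)$ runs so that no axis-parallel box of volume at most $n^{-1-\gamma}$ contains more than $M$ of the remaining runs.

These boxes are far smaller than the volume per run, so the condition is weak. It holds in the following cases.

- **Sobol', Faure and Halton points, and $(t,m,s)$-nets with bounded $t$ and base.** Each such box is covered by $2^d$ elementary boxes of volume $o(1/n)$, and each of these contains a bounded number of points.
- **Random designs and random Latin hypercubes, in probability.** Two runs satisfy $\prod_j|x_j-y_j|\le u$ with probability $O(u\log^{d-1}(1/u))$. Hence the expected number of pairs that share such a box is $o(n)$.
- **Maximum projection designs.** These minimize the sum of $\prod_j(x_j-y_j)^{-2}$ over pairs of runs. The minimum is at most $n^{3+o(1)}$, as one sees by drawing $2n$ random points and discarding the pairs with $\prod_j|x_j-y_j|<n^{-1}(\log n)^{-d}$. A design with this criterion value has at most $n^{1-2\gamma+o(1)}$ pairs that share such a box.

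Our main result says that none of these designs improves on random sampling in the limit.

**Theorem 1.** *Assume (1) and $d\ge2$.*

*(a) Every unclustered sequence satisfies*
$$\limsup_{n\to\infty}\;(\det R_{D_n})^{1/n}/v_n\le e^{\alpha-1}.$$
*For an arbitrary sequence, the same bound holds with $e^{\alpha}$.*

*(b) Random sampling attains the bound: $n^{-1}\log\det R_{U_n}-\log v_n\to\alpha-1$ in $L^1$.*

*In particular, $\limsup\mathrm{Eff}(D_n)\le1$ for every unclustered sequence.*

The reason is as follows. An experiment with $n$ runs resolves the frequencies for which $|\omega_1\cdots\omega_d|$ is below about $n$, up to logarithms. For $d=1$ these form one interval, and a grid makes the corresponding waves orthogonal. For $d\ge2$ they come in many shapes, since a wave can be fast in one factor and slow in another. The components that are fast in the first factor correlate only runs lying in a common thin strip. Within that strip, a component of a slower shape looks like independent noise, however the runs are arranged. The shapes therefore interfere with each other at least as much as they do in a random design.

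Random search does not help either. The proof shows that, for any fixed $C$, the best of $e^{Cn}$ random designs has efficiency tending to one in probability.

### 3.2 Unknown Correlation Parameters

In practice the correlation is $R_\theta(u)=\prod_jR_j(\theta_ju_j)$, with $\theta\in(0,\infty)^d$ unknown. Write $\mathrm{Eff}_\theta$ for the corresponding efficiency. The next result places no condition on the designs.

**Theorem 2.** *Assume (1) and $d\ge2$, and let $D_n$ be any sequence of designs. If $\limsup\mathrm{Eff}_{\theta_0}(D_n)>1$ for some $\theta_0$, then there is an $\eta>0$ such that*
$$\inf_\theta\mathrm{Eff}_\theta(D_n)\le n^{-\eta}\quad\text{for infinitely many }n.$$

Thus a design whose efficiency is bounded below over all $\theta$ cannot asymptotically beat random sampling at any fixed $\theta$. The unfavorable value of $\theta$ in the theorem depends on $n$.

### 3.3 Prediction Error

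Let $IMSE(D)=\int MSE(x;D)\,dx$. The classical lower bound for this criterion is $\sum_{k>n}\lambda_k$. Designs that reach the entropy limit satisfy a stronger bound.

**Theorem 3.** *Assume (1) and $d\ge2$. If $D_n$ is unclustered and $\mathrm{Eff}(D_n)\to1$, then*
$$\liminf_{n\to\infty}IMSE(D_n)/v_n\ge1.$$

Asymptotically this exceeds the classical bound by the factor $(\alpha-1)\{(\pi/\alpha)/\sin(\pi/\alpha)\}^\alpha$. It is attained by a random construction: a design drawn with density proportional to $\det R_D$ has expected IMSE asymptotic to $v_n$. For independent sampling, $v_n$ is the asymptotic geometric mean of the kriging variance. Both facts are proved in Appendix E.

## 4 NOISE FACTORS

Noise factors usually have a nonuniform density $f$, and accuracy matters most where $f$ is large. Joseph et al. (2017) assess a design through the weighted error $f\sqrt{MSE}$. The corresponding entropy criterion is

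$$H_w(D)=\log\det R_D+\sum_{i=1}^n\log w(x_i)$$

with $w=f^2$. By (2), a new run increases $H_w$ by twice the logarithm of the weighted error at that run.

Let $w(x)=\prod_jw_j(x_j)$ be continuous and positive on the cube, with $w_j=1$ for control factors. Put

$$Z=\int w^{1/(\alpha-1)},\qquad\rho=w^{1/(\alpha-1)}/Z,\qquad H_n^*=n\log\{(eZ)^{\alpha-1}v_n\}.$$

**Theorem 4.** *Assume (1) and $d\ge2$.*

*(a) Every unclustered sequence satisfies $H_w(D_n)\le H_n^*+o(n)$. If $H_w(D_n)=H_n^*+o(n)$, then the empirical distribution of $D_n$ converges weakly to $\rho$.*

*(b) If $D_n$ is an independent sample from $\rho$, then $E|H_w(D_n)-H_n^*|=o(n)$.*

So the distribution of the runs affects the limit, and no unclustered arrangement improves on sampling from the right distribution. For a Matérn correlation that distribution is $\rho\propto f^{1/\nu}$. If a noise factor is $N(\mu,\sigma^2)$ truncated to an interval, its levels should follow $N(\mu,\nu\sigma^2)$ truncated to the same interval.

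This quantifies the observation of Joseph et al. (2017) that smoother responses call for more levels in the tails. Their double transformation has density roughly proportional to $f^{0.58}$, which corresponds here to $\nu\approx1.7$.

## 5 EXAMPLES

### 5.1 Exponential Correlation

Let $R_j(u)=e^{-\theta_j|u|}$, so that $\alpha=2$ and $c_j=2\theta_j$. For $d=1$ we have $\det R_D=\prod_i(1-e^{-2\theta_1\Delta_i})$, where the $\Delta_i$ are the gaps between adjacent runs. A random gap has mean logarithm $-\log n-\gamma_E+o(1)$, with $\gamma_E$ Euler's constant. Equal spacing therefore has limiting efficiency $e^{\gamma_E}\approx1.78$, and the assumption $d\ge2$ is needed.

For $d=2$, Theorem 1 gives

$$(\det R_{U_n})^{1/n}\sim\frac{e\,\theta_1\theta_2}{\pi^2}\,\frac{(\log n)^2}{n}$$

in probability, and no unclustered sequence has a larger constant. The bound in Theorem 3 is $\pi^2/4$ times the classical one.

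### 5.2 Cross Arrays

Suppose that an $n_1$-run control array is crossed with an $n_2$-run noise array. Then $R_D$ is a Kronecker product, and $(\det R_D)^{1/n}$ is the product of the corresponding quantities for the two arrays. Applying (8) below to each array gives $\mathrm{Eff}(D)=O\{(\log n)^{-\alpha}\}$. Every sequence of cross arrays thus has limiting efficiency zero, however its two arrays are chosen.

## 6 CONCLUSIONS

Under a product correlation satisfying (1) with at least two factors, independent sampling from the right density attains the exact entropy limit of unclustered designs. A design that exceeds this limit must be very inefficient at some other correlation parameters.

Three matters remain open. For clustered designs at a known $\theta$, we have bounded the limiting efficiency only by $e$, although we expect the bound to be one. Theorem 3 does not exclude designs that give up entropy to obtain a smaller IMSE. Finally, the number of shapes grows only like a power of $\log n$, so convergence may be slow. The results do not rule out useful gains at practical run sizes.

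## APPENDIX A: Preliminaries

Write $\beta=1/\alpha$, $v=v_n$, $\kappa=v/n$ and $S(\omega)=\prod_jS_j(\omega_j)$. Integrals and volumes in frequency space include the factor $(2\pi)^{-d}$. Constants $C$ and $c$ may change from line to line.

For an even integrable $\sigma\ge0$, let $K[\sigma]$ be the matrix with entries $\int\sigma(\omega)e^{i\omega\cdot(x_i-x_l)}$. Then $R_D=K[S]$, and $K[\sigma]$ increases with $\sigma$ in the positive semidefinite order. Put

$$L(A)=\log\det(I+A),\qquad\Lambda(\sigma)=\int\log(1+\sigma/\kappa).$$

For positive semidefinite $A$ and $B$ we use the standard inequalities

$$L(A)\le\operatorname{tr}A,\quad L(A+B)\le L(A)+L(B),\quad\log\det(\varepsilon I+A+B)\le\log\det(\varepsilon I+A)+L(B/\varepsilon).\tag{4}$$

We also use two known results on spectra.

1. If $\varphi$ is continuous and positive on $[0,1]$, the number of eigenvalues of $R_j$ on $L^2(\varphi\,dx)$ that exceed $t$ is asymptotic to $\pi^{-1}(c_j/t)^\beta\int\varphi^\beta$ as $t\to0$ (Widom 1963).
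2. If $d$ bounded positive sequences have counting functions asymptotic to $a_jt^{-\beta}$, then their products have counting function asymptotic to $(\prod_ja_j)\,t^{-\beta}\{\beta\log(1/t)\}^{d-1}/(d-1)!$ (Karol' et al. 2008). The same convolution formula holds for volumes of level sets.

Hence

$$V(t):=\operatorname{vol}\{S>t\}\sim\frac{(c_1\cdots c_d/t)^\beta\{\beta\log(1/t)\}^{d-1}}{\pi^d(d-1)!},\tag{5}$$

and $\#\{k:\lambda_k>t\}\sim V(t)$. Integration over level sets and dominated convergence give, as $t\to0$,

$$\begin{gathered}\int\frac S{S+t}\sim\frac{\pi\beta\,V(t)}{\sin\pi\beta},\qquad\int\log(1+S/t)\sim\frac{\pi V(t)}{\sin\pi\beta},\\ \int\{\min(S/t,1)+\log(1+S^2/t^2)\}=O(V(t)).\end{gathered}\tag{6}$$

The same relations hold for sums over the eigenvalues. By (3), it follows that $\int S/(S+\kappa)\sim n$ and $\Lambda(S)\sim\alpha n$.

The first lemma is a version of the usual spectral bound.

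**Lemma 1.** *Let $k$ be continuous and even, with $k(u)=0$ for $\|u\|_\infty\ge r$. Suppose that $|\hat k|\le\sigma$ with $\sigma$ integrable, and that $K=(k(x_i-x_l))$ is positive semidefinite. Then $L(K/v)\le(1+r)^d\Lambda(\sigma)$.*

*Proof.* Let $P=1+r$. For almost every $\xi\in[0,2\pi/P)^d$, Poisson summation gives

$$k(u)=P^{-d}\sum_{\omega\in\xi+(2\pi/P)\mathbb Z^d}\hat k(\omega)e^{i\omega\cdot u},\qquad\|u\|_\infty\le1.$$

So $K$ is dominated by a sum of positive semidefinite rank-one matrices with traces at most $n\sigma(\omega)$. By (4), $L(K/v)\le\sum_\omega\log\{1+\sigma(\omega)/\kappa\}$. Now average over $\xi$. ∎

Since $S(\omega)\asymp\prod_j(1+|\omega_j|)^{-\alpha}$, the convolution of $S^q$ with a rapidly decreasing function is $O(S^q)$. Multiplying a kernel by a smooth even function that equals one on $[-1,1]^d$ and is supported in $(-2,2)^d$ does not change its matrix. Lemma 1 therefore gives, for $q=1,2$,

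$$\sigma\le aS^q\quad\Longrightarrow\quad L(K[\sigma]/v)\le3^d\Lambda(CaS^q).\tag{7}$$

Taking $\sigma=S$, we obtain for all $d\ge1$, all $n\ge2$ and all designs

$$(\det R_D)^{1/n}\le Cv_n.\tag{8}$$

**Lemma 2.** *Let $D$ have at most $n$ points, and let $X$ have a density bounded by $b$. If $V(t)>0$, then*
$$P\{MSE(X;D)<tV(t)/2\}\le2bn/V(t).$$

*Proof.* Let $k$ be the reproducing kernel of the functions in $L^2(\mathbb R^d)$ with spectrum in $\{S>t\}$. Then $R-tk$ is positive semidefinite and $k(x,x)=V(t)$. Conditional variances increase with the covariance, so

$$MSE(x;D)\ge t\Big\{V(t)-\sum_lf_l(x)^2\Big\},$$

where the $f_l$ form an orthonormal basis of the span of the $k(\cdot,x_i)$. The sum has integral at most $n$, and Markov's inequality completes the proof. ∎

## APPENDIX B: Proof of Theorem 1(a)

By (4), $\log\det(\varepsilon I+\sum A_a)\le\sum L(A_a)$ for $\varepsilon\le1$. The next lemma improves this by $n$.

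**Lemma 3.** *Let $\mathcal P_1,\dots,\mathcal P_J$ be partitions of $\{1,\dots,n\}$, each refining the previous one. Let $W_1,\dots,W_J$ be disjoint finite sets. For $a\in W_i$, let $A_a$ be positive semidefinite and block diagonal for a partition $\mathcal Q_a$. Suppose that, for all $i$ and $a\in W_i$:*

*(i) $\mathcal Q_a$ refines $\mathcal P_l$ for every $l<i$;*

*(ii) a block of $\mathcal Q_a$ and a block of $\mathcal P_i$ share at most $M$ elements;*

*(iii) $\sum_{a\in W_i}\max_xA_a(x,x)\le B/J$.*

*Then, with $\mu=MB$ and any $\varepsilon>0$,*
$$\log\det\Big(\varepsilon I+\sum_aA_a\Big)\le\sum_aL(A_a)-n+\varepsilon n+\frac{2\mu^2(1+\mu/\varepsilon)}{\varepsilon^2}\,\frac nJ.$$

*Proof.* Let $E_i$ set to zero the entries of a matrix that lie outside the diagonal blocks of $\mathcal P_i$. Define

$$F_i=\sum_{a\in W_i}A_a(I+A_a)^{-1},\qquad G_i=E_iF_i.$$

The term indexed by $a$ is block diagonal for $\mathcal Q_a$ and lies between $0$ and $A_a$. Its entries are therefore at most $\max_xA_a(x,x)$ in absolute value. By (ii) and (iii), the absolute row sums of $G_i$ are at most $\mu/J$, and so is its operator norm.

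We replace the groups $W_i$ by the matrices $G_i$, one at a time. Put

$$N_0=\varepsilon I,\qquad N_i=E_iN_{i-1}+G_i,\qquad Z_i=N_i+\sum_{l>i}\sum_{a\in W_l}A_a.$$

Fix $i$, and let $X=Z_{i-1}-\sum_{a\in W_i}A_a$ and $X_0=E_iX$. Both dominate $\varepsilon I$. By (i),

$$Z_i=X_0+G_i,\qquad O_i:=X-X_0=N_{i-1}-E_iN_{i-1}.$$

The function $Y\mapsto L(A^{1/2}YA^{1/2})$ is concave. Its tangent at $Y=I$ gives

$$L(A^{1/2}X^{-1}A^{1/2})\le L(A)+\operatorname{tr}\{(X^{-1}-I)A(I+A)^{-1}\}.$$

Combine this with (4) and Fischer's inequality $\det X\le\det X_0$. We obtain

$$\log\det Z_{i-1}\le\log\det X_0+\sum_{a\in W_i}L(A_a)-\operatorname{tr}F_i+\operatorname{tr}(X^{-1}F_i).\tag{9}$$

To bound the last term, let $Y=X_0^{-1}F_iX_0^{-1}$. This matrix is positive semidefinite and has the same diagonal as $E_iY=X_0^{-1}G_iX_0^{-1}$. Hence all its entries are at most $\mu/(\varepsilon^2J)$ in absolute value. The absolute row sums of $O_i$ are at most $\mu$. Write $|O_i|$ for the sum of its absolute entries. The identity

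$$X^{-1}=X_0^{-1}-X_0^{-1}O_iX_0^{-1}+X_0^{-1}O_iX^{-1}O_iX_0^{-1}$$

then gives

$$\operatorname{tr}(X^{-1}F_i)-\operatorname{tr}(X_0^{-1}F_i)\le|\operatorname{tr}(O_iY)|+\varepsilon^{-1}\operatorname{tr}(O_i^2Y)\le\frac{\mu(1+\mu/\varepsilon)}{\varepsilon^2J}|O_i|.\tag{10}$$

Since $X_0^{-1}$ is block diagonal and $y\le\log(1+y)+y^2/2$ for $y\ge0$,

$$\operatorname{tr}(X_0^{-1}F_i)=\operatorname{tr}(X_0^{-1}G_i)\le\log\det Z_i-\log\det X_0+\frac{n\mu^2}{2\varepsilon^2J^2}.\tag{11}$$

Each entry of each $G_l$ is set to zero at most once, so $\sum_i|O_i|\le n\mu$. At the last step,

$$\log\det Z_J\le\operatorname{tr}Z_J-n=\varepsilon n+\sum_i\operatorname{tr}F_i-n.$$

Summing (9)–(11) over $i$ proves the lemma. ∎

Theorem 1(a) is the case $\psi=1$ of the following proposition, because $\Lambda(S)\sim\alpha n$. General $\psi$ is needed for Theorem 3.

**Proposition 1.** *Let $d\ge2$, let $\psi:(0,\infty)\to(0,1]$ be continuous, and put $\sigma=S\,\psi(S/\kappa)$. For unclustered sequences,*
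$$\log\det(K[\sigma]/v)\le\Lambda(\sigma)-n+o(n).$$
*For arbitrary sequences, the bound holds without the term $-n$.*

*Proof.* Fix $\varepsilon\in(0,1)$, a large number $T$ and a large integer $J$. Put $m=J^2$ and $b=\lceil n^{1/m}\rceil$. The estimates below hold for $n$ large depending on these choices. Constants $C$ do not depend on $\varepsilon$, $T$ or $J$, and constants $C_T$ do not depend on $J$.

We bound the larger quantity $\log\det(\varepsilon I+K[\sigma]/v)$. By (4), discarding a part of $\sigma$ with integral $\delta v$ lowers it by at most $\delta n/\varepsilon$.

*Step 1: truncation.* The part of $\sigma$ on $\{S>T\kappa\}$ is at most $S^2/(T\kappa)$. By (4), (6) and (7), discarding it costs at most

$$Cn(\varepsilon T)^{-\beta/2}.\tag{12}$$

By (6), the part on $\{S<\kappa/T\}$ has integral at most $CT^{\beta-1}v$, and we discard it too. The remainder $\sigma^0$ is at most $T\kappa$.

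*Step 2: shapes.* On $\{S\ge\kappa/(2T)\}$ we have $\prod_j(1+|\omega_j|)\le C_Tn/(\log n)^{d-1}$. Choose any $d-1$ coordinates and intervals $I_j$ for them. Integrating over the remaining coordinate first, we find that the part of this set where $|\omega_j|\in I_j$ for the chosen $j$ has volume at most

$$C_Tn\prod_j\frac1{\log n}\int_{I_j\cap[0,n]}\frac{du}{1+u}.\tag{13}$$

Thus the part of $\sigma^0$ where some $|\omega_j|<b^2$ has integral at most $C_Tv/m$, and we discard it. For integer vectors $a$ with all $a_j\ge2$, let $\sigma_a$ be the restriction of $\sigma^0$ to

$$b^{a_j}\le|\omega_j|<b^{a_j+1},\qquad j=1,\dots,d.$$

By (13), $\int\sigma_a\le C_Tv/m^{d-1}$. On the support of $\sigma_a$ we have $\sum_j\log_b|\omega_j|=m+o(1)$. So only vectors with

$$m-d\le a_1+\dots+a_d\le m\tag{14}$$

occur, and at most $(d+1)m^{d-2}$ of them share a value of $a_1$. For $i=1,\dots,J$, let $W_i$ consist of those with

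$$(i-1)J\le a_1<iJ-3d-2.$$

Then $\sum_{a\in W_i}\int\sigma_a\le C_Tv/J$. The $\sigma_a$ that belong to no group have total integral at most $C_Tv/J$, and we discard them.

*Step 3: finite range.* Uniformly for $|t|\le b^{a_j-1}$,

$$\|\sigma_a(\cdot+te_j)-\sigma_a\|_1=o(v).\tag{15}$$

Indeed, on the relevant set the shift changes $|\omega_j|$, and hence $S$, by a factor $1+o(1)$. The function $\psi$ is uniformly continuous on compact sets, and the support of $\sigma_a$ has volume $O(n)$. By (5) and (13), the frequencies that enter or leave the support have volume $o(n)$.

Let $g_a$ be the inverse Fourier transform of $\sqrt{\sigma_a}$. Plancherel's identity, (15) and $(\sqrt y-\sqrt z)^2\le|y-z|$ give

$$\int g_a(u)^2\,|e^{itu_j}-1|^2\,du=o(v).$$

The average of $|e^{itu_j}-1|^2$ over $|t|\le b^{a_j-1}$ is at least one when $|u_j|\ge2b^{1-a_j}$. Let $g_a'$ be the restriction of $g_a$ to the box where $|u_j|\le2b^{1-a_j}$ for all $j$. It follows that $\|g_a-g_a'\|_2^2=o(v)$.

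Let $\sigma_a'$ be the spectral density of $g_a'*g_a'$. Then $\|\sigma_a'-\sigma_a\|_1=o(v)$ and $\int\sigma_a'\le\int\sigma_a$. The kernel $g_a'*g_a'$ vanishes if some $|u_j|\ge4b^{1-a_j}$. Put $A_a=K[\sigma_a']/v$. Since $\sigma_a\le\sigma_a'+|\sigma_a-\sigma_a'|$, the steps so far give

$$\log\det(K[\sigma]/v)\le\log\det\Big(\varepsilon I+\sum_aA_a\Big)+n\Big\{\frac C{(\varepsilon T)^{\beta/2}}+\frac{CT^{\beta-1}}\varepsilon+\frac{C_T}{\varepsilon J}+o(1)\Big\}.\tag{16}$$

The $\sigma_a$ have disjoint supports. Lemma 1 with $r=4/b$ therefore gives

$$\sum_aL(A_a)\le\sum_a\Lambda(\sigma_a)+o(n)\le\Lambda(\sigma)+o(n).\tag{17}$$

Combine (4), (16) and (17), and let $n\to\infty$, $J\to\infty$, $T\to\infty$ and $\varepsilon\to0$ in this order. This proves the bound for arbitrary sequences.

*Step 4: unclustered designs.* On each axis consider the nested partitions into intervals of length $b^{-l}$, $l=0,1,\dots$, all translated by one uniform random shift. We call $l$ the level. A given run lies within $4b^{1-a_j}$ of an endpoint of level $a_j-2$ in coordinate $j$ with probability at most $8/b$. So there is a choice of shifts for which only $o(n)$ runs do this for some $a$ and $j$.

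Delete these runs, and also the $o(n)$ runs from the definition of an unclustered sequence with $\gamma=1/m$. The diagonal of $\sum A_a$ is bounded, so the deletion changes $\log\det(\varepsilon I+\sum A_a)$ by $o(n)$. It does not increase any $L(A_a)$.

On the remaining runs, $A_a$ is block diagonal for the partition $\mathcal Q_a$ into boxes of levels $(a_1-2,\dots,a_d-2)$. Let $\mathcal P_i$ partition the runs by their first coordinate at level $iJ-2$. Condition (i) of Lemma 3 holds by the definition of $W_i$, and (iii) holds with $B=C_T$.

For $a\in W_i$, a block of $\mathcal Q_a$ meets a block of $\mathcal P_i$ inside a box of volume $b^{-z}$, where by (14)

$$z=iJ-2+\sum_{j\ge2}(a_j-2)\ge3d+\sum_ja_j-2(d-1)\ge m+2.$$

This volume is at most $n^{-1-1/m}$, so (ii) holds with an $M$ that does not depend on $J$. Lemma 3 and (17) give

$$\log\det\Big(\varepsilon I+\sum_aA_a\Big)\le\Lambda(\sigma)-n+\varepsilon n+C(\varepsilon,T,M)\,n/J+o(n).$$

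Insert this in (16) and take limits in the same order as before. ∎

## APPENDIX C: Proofs of Theorems 4 and 1(b)

Theorem 1(b) is the case $w=1$ of Theorem 4(b).

*Proof of Theorem 4(a).* Divide the cube into a fixed number of equal subcubes $B$, and let $n_B$ be the number of runs in $B$. Along a subsequence, $n_B/n\to p_B$ for all $B$. Rescaling $B$ to the unit cube multiplies $c_1\cdots c_d$ by $|B|^{\alpha-1}$.

Apply Fischer's inequality to the subcubes. Use Theorem 1(a) where $p_B>0$ and (8) where $p_B=0$. This gives

$$\frac{H_w(D_n)}n\le\log v_n+\alpha-1+\sum_Bp_B\Big\{\log\sup_Bw+(\alpha-1)\log\frac{|B|}{p_B}\Big\}+o(1).$$

By uniform continuity, the right side is at most

$$\frac{H_n^*}n-(\alpha-1)\sum_Bp_B\log\frac{p_B}{\rho(B)}+\delta+o(1),$$

where $\delta\to0$ as the subcubes shrink. The sum is nonnegative, which proves the bound. If $H_w(D_n)=H_n^*+o(n)$, the sum is at most $\delta/(\alpha-1)$. Pinsker's inequality then shows that every weak limit of the empirical distributions is $\rho$. ∎

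*Proof of Theorem 4(b).* Write $H=H_w(D_n)$. The idea is that the average of $e^H$ already reaches the upper bound, so concentration forces a typical sample to reach it too.

*Step 1: the average.* Let $\lambda_k$ now be the eigenvalues of $R$ on $L^2(w\rho\,dx)$, and let $e_n$ be their $n$th elementary symmetric function. Mercer's theorem and the Cauchy–Binet formula give $Ee^H=n!\,e_n$. Since $\int(w\rho)^\beta=Z^{1-\beta}$, the counting function of the eigenvalues is asymptotic to $Z^{1-\beta}V(t)$.

Choose $t$ so that $\sum_k\lambda_k/(\lambda_k+t)=n$. By (6), $t\sim Z^{\alpha-1}\kappa$ and $\sum_k\log(1+\lambda_k/t)\sim\alpha n$. We have

$$e_n=t^n\prod_k(1+\lambda_k/t)\;P\Big(\sum_k\xi_k=n\Big),$$

where the $\xi_k$ are independent Bernoulli variables with means $\lambda_k/(\lambda_k+t)$. An integer mean of such a sum is a mode (Darroch 1964; infinite sums follow by passing to the limit). The variance is at most $n$, so the probability is at least $c/\sqrt n$. Stirling's formula now gives

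$$\log Ee^H=H_n^*+o(n).\tag{18}$$

*Step 2: clustering is rare.* Let $\delta_n=(\log n)^{-1/3}$. Call a run $x$ bad if some earlier run $y$ satisfies $\prod_j|x_j-y_j|\le n^{-1-\delta_n}$. Given the earlier runs, this has probability at most $Cn^{-\delta_n}(\log n)^{d-1}$. Let $\mathcal G_n$ be the set of designs with at most $\delta_nn$ bad runs. A union bound gives

$$P(\mathcal G_n^c)\le2^n\{Cn^{-\delta_n}(\log n)^{d-1}\}^{\delta_nn}=\exp\{-(1+o(1))\,n(\log n)^{1/3}\}.\tag{19}$$

Every sequence chosen from the sets $\mathcal G_n$ is unclustered with $M=1$. By part (a), $H\le H_n^*+o(n)$ uniformly on $\mathcal G_n$. By (8), $H\le H_n^*+Cn$ everywhere. Hence $E(H-H_n^*)^+=o(n)$. Comparing these bounds and (19) with (18), we also obtain, for every $\eta>0$,

$$P(H\ge H_n^*-\eta n)\ge e^{-o(n)}.\tag{20}$$

*Step 3: concentration.* Fix $\varepsilon\in(0,1)$ and put

$$\tilde H=\log\det\big(\varepsilon vI+K[S1_{\{S\le T\kappa\}}]\big)+\sum_i\log w(x_i).$$

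By (12), we can choose $T$ so that $H\le\tilde H+\eta n$ for all designs when $n$ is large. For the matrix in $\tilde H$, the variance of one run given the others lies between $\varepsilon v$ and $C_Tv$. So moving one run changes $\tilde H$ by a bounded amount. McDiarmid's (1989) inequality gives $P(\tilde H\ge E\tilde H+\eta n)\le e^{-cn}$. In view of (20), this forces $E\tilde H\ge H_n^*-3\eta n$ for large $n$.

*Step 4: removing $\varepsilon$.* Let $M_i=MSE(x_i;D_n\setminus\{x_i\})$, the reciprocal of the $i$th diagonal entry of $R_{D_n}^{-1}$. By Hadamard's inequality,

$$\tilde H-H\le L(\varepsilon vR_{D_n}^{-1})\le\sum_i\log(1+\varepsilon v/M_i).\tag{21}$$

By (5), $V(\kappa/u)\ge cnu^\beta$ uniformly for $u\ge1$. Lemma 2 with $t=\kappa/u$ then gives

$$P(M_i<cvu^{\beta-1})\le Cu^{-\beta}.$$

Thus $M_i/v$ has a polynomial lower tail, uniformly in large $n$. It follows that $E\log(1+\varepsilon v/M_i)\to0$ as $\varepsilon\to0$, uniformly in large $n$. Hence $EH\ge H_n^*-o(n)$. Together with $E(H-H_n^*)^+=o(n)$, this proves the claim. ∎

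By (19), $e^{Cn}$ random designs all lie in $\mathcal G_n$ with probability tending to one. This gives the statement about random search in Section 3.1.

## APPENDIX D: Proof of Theorem 2

Pass to a subsequence on which $\mathrm{Eff}_{\theta_0}(D_n)$ exceeds a constant larger than one. By Theorem 1, this subsequence is not unclustered, and in particular the definition fails for $M=1$. Consider a maximal family of disjoint pairs of runs with $\prod_j|x_j-y_j|\le n^{-1-\gamma}$. Deleting these pairs leaves at most one run in each box of that volume. Hence, for some $\gamma\in(0,1]$ and infinitely many $n$, the family has at least $cn$ pairs.

Let $\zeta=\gamma/(4d)$. For each pair, round $\min\{2,-\log_n|x_j-y_j|\}$ down to a multiple $t_j$ of $\zeta$. The number of possible vectors $t$ is bounded, so at least $cn$ pairs share one vector. For this vector put $\theta_j=n^{t_j-\zeta}$. Then

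$$\Theta:=\prod_j\theta_j\ge n^{1+\gamma/2},$$

and these pairs satisfy $\theta_j|x_j-y_j|\le n^{-\zeta}$ for all $j$.

By (1), each $R_j$ is Hölder continuous. So each of these pairs has $1-R_\theta(x-y)^2\le n^{-c}$. Fischer's inequality gives

$$\log\det(R_\theta)_{D_n}\le-cn\log n.$$

It remains to show that $A=(R_\theta)_{U_n}$ satisfies $E\log\det A\ge-o(n)$. Each $R_j$ is square integrable, so

$$E\|A-I\|_F^2\le n^2\prod_j\|R_j\|_2^2/\theta_j=o(n).$$

Since $\log(\varepsilon+y)\ge-C_\varepsilon|y-1|$ for $y\ge0$, it follows that $E\log\det(\varepsilon I+A)\ge-o(n)$.

The spectral density of $R_\theta$ exceeds $t/\Theta$ on a set of volume $\Theta V(t)$. By Lemma 2 and $\Theta\ge n$, each leave-one-out variance is below $tV(t)/2$ with probability at most $2/V(t)$. This is again a uniform polynomial lower tail. We can therefore remove $\varepsilon$ as in (21), with $v$ replaced by one. ∎

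## APPENDIX E: Proof of Theorem 3

Let $(\lambda_k,\phi_k)$ be the eigenpairs of $R$ on the cube. Write $D=D_n$ and $\pi_k=\lambda_k\phi_k(D)'R_D^{-1}\phi_k(D)$. Then $0\le\pi_k\le1$, $\sum_k\pi_k=n$ and $IMSE(D)=\sum_k\lambda_k(1-\pi_k)$.

Fix $T>1$ and put $\kappa'=T\kappa$. Let $\tilde R$ be the kernel with the same eigenfunctions and eigenvalues $\tilde\lambda_k=\lambda_k\kappa'/(\lambda_k+\kappa')\le\lambda_k$. Since $\tilde\lambda_k=\kappa'(1-\tilde\lambda_k/\lambda_k)$,

$$IMSE(D)\ge\sum_k\tilde\lambda_k(1-\pi_k)=\sum_k\tilde\lambda_k-\kappa'\{n-\operatorname{tr}(R_D^{-1}\tilde R_D)\}.\tag{22}$$

The kernel $\tilde R$ is the posterior covariance when the process is observed on the cube in white noise of intensity $\kappa'$. Observing it on all of $\mathbb R^d$ gives a smaller covariance, which is stationary with spectral density $S^*=S\kappa'/(S+\kappa')$. Thus $\tilde R_D$ dominates $K[S^*]$.

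The matrix $Q=R_D^{-1/2}K[S^*]R_D^{-1/2}$ lies between $0$ and $I$. So for $0<t<1$,

$$\frac t{1-t}\operatorname{tr}Q\ge-\log\det(I-tQ)=\log\det(K[S]/v)-\log\det(K[S-tS^*]/v).$$

By the hypothesis and Theorem 1(b), the first log determinant on the right is $\Lambda(S)-n+o(n)$. By Proposition 1 with $\psi(u)=1-tT/(u+T)$, the second is at most $\Lambda(S-tS^*)-n+o(n)$. Also

$$\Lambda(S)-\Lambda(S-tS^*)\ge t\int\frac{S^*}{S+\kappa}.$$

Letting $t\to0$ after $n\to\infty$ gives $\operatorname{tr}Q\ge\int S^*/(S+\kappa)-o(n)$.

By (6), $\sum_k\tilde\lambda_k=\int S^*+o(v)$ and $n=\int S/(S+\kappa)+o(n)$. Substitute these in (22) and use $\kappa'(S-S^*)=SS^*$. We obtain

$$IMSE(D)\ge\kappa\int\frac{S^*}{S+\kappa}-o(v)\ge\kappa\int\Big(\frac S{S+\kappa}-\frac S{S+\kappa'}\Big)-o(v)=v\{1-T^{-\beta}-o(1)\}.$$

Now let $T\to\infty$. ∎

*Sharpness.* By (2), a design drawn with density proportional to $\det R_D$ has expected IMSE equal to $(n+1)e_{n+1}/e_n$. By Newton's inequalities, $e_{n+1}/e_n$ is nonincreasing. By (18),

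$$\log e_n=\sum_{k=2}^n\log(v_k/k)+o(n).$$

Compare $\log(e_{n+1}/e_n)$ with its averages over $[(1-\delta)n,n]$ and $[n,(1+\delta)n]$, and let $\delta\to0$. This gives $(n+1)e_{n+1}/e_n\sim v_n$. By (8), (18) and (19), such a design lies in $\mathcal G_n$ and has efficiency $1+o(1)$ with probability tending to one. So the constant in Theorem 3 cannot be improved.

The sequence $E\int\log MSE(x;U_n)\,dx$ is also nonincreasing. By (2) and Theorem 1(b), the same comparison shows that it equals $\log v_n+o(1)$.
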